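\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Shv}{{\rm Shv}}
\newcommand{\id}{{\rm id}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}_1}
\newcommand{\tM}{{}^t\!\mathcal{M}_1}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{propose}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
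\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\begin{document}

\title{$1$--motivic sheaves over arbitrary fields and over a base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Deligne $1$--motives, $1$--motives with torsion and $1$--motivic fppf sheaves have equivalent derived categories, bounded or not, over every field and with no prime inverted. This removes both hypotheses from a theorem of Bertapelle, which concerns perfect fields not algebraic over a finite field. The equivalences also hold over every discrete valuation ring, over normal noetherian $\Q$-schemes and over smooth $\Z[1/2]$-schemes. The comparison with sheaves fails over every singular noetherian local ring of characteristic $p$, and over the ring of integers of $\Q(\sqrt{-7})$.
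\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a perfect field of exponential characteristic $p$. Two abelian categories have been attached to the category $\M$ of Deligne $1$--motives over $k$ (\cite{DEL}): that of $1$--motives with torsion (\cite{BVRS}) and that of $1$--motivic sheaves (\cite{BVK}). Refining a rational result of Voevodsky and Orgogozo (\cite{ORG}), Barbieri-Viale and Kahn show in \cite{BVK} that all three have the same bounded derived category once $p$ is inverted. Bertapelle gives integral definitions $\tM$, $\Shv_1^{\rm fppf}$ of the two abelian categories and obtains in \cite{BER}, 3.6, equivalences
\[D^b(\M)\cong D^b(\tM)\cong D^b(\Shv_1^{\rm fppf}),\]
provided that the perfect field $k$ is not algebraic over a finite field. Her proof embeds lattices into semiabelian varieties. This cannot be done over a finite field, and she leaves that case open. Over a base scheme, $1$--motives are studied with rational coefficients by Pepin Lehalleur (\cite{PL}). For Dedekind bases and bases of characteristic zero, Ruimy (\cite{RUI}) constructs an abelian category of Deligne $1$--motives with torsion and realizes it as a heart of \'etale motives, after inverting the residue characteristics. Another notion of $1$--motive with torsion is due to Jossen (\cite{JOS}).

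Here we prove the above equivalences over every field, finite and imperfect fields included, and for unbounded complexes as well (cf.~\ref{cor.field}). This is a special case of a theorem over a connected normal noetherian scheme $S$, still with no prime inverted (cf.~\ref{thm.main}). Under a condition $(*)$ on the points of codimension at least $2$, which is satisfied by Dedekind schemes, by $\Q$-schemes and by smooth $\Z$-schemes, the category $D^b(\M)$ has two $t$-structures and is the derived category of both hearts. One heart is $\tM$. The other is the category $\Shv_1$ of $1$--motivic sheaves if $S$ is local, or if the absolute ramification index is less than $p-1$ at all points of codimension $1$ and residue characteristic $p>0$.

We do not embed lattices into semiabelian varieties. We use the total complex, as in \cite{ORG} and \cite{BVK}, but we let it take values in an auxiliary category $\cZ$ of flat group schemes that is closed under kernels. Truncation of complexes in $\cZ$ then gives the first $t$-structure, in the manner of the left heart of \cite{SCN} and \cite{HKRW}. The second is obtained by tilting (\cite{HRS}). Over a perfect field and with $p$ inverted, these are the homotopy and the motivic $t$-structures of \cite{BVK}.

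In the last section we describe our categories explicitly over a field and show that some restriction on the base is needed. Over a noetherian local ring of characteristic $p$ the equivalence with $D^b(\Shv_1)$ forces regularity (cf.~\ref{pro.reg}), and it can fail over a Dedekind scheme that is not local (cf.~\ref{pro.seven}). We do not settle the case of regular local rings $(R,\mathfrak m)$ of dimension at least $2$ and residue characteristic $p$ with $p\in\mathfrak m^p$.

\section{The derived category of Deligne $1$--motives}

In this section we introduce the category $\cZ$ and prove that it has the same derived category as $\M$.

Let $S$ be a noetherian scheme. All group schemes are commutative. By a \emph{sheaf} we mean an abelian sheaf for the fppf topology on the category of \emph{flat} $S$-schemes (in a fixed universe). Over a field this is the usual fppf site. We identify a flat group scheme with its sheaf. A \emph{lattice} is a group scheme \'etale locally isomorphic to some $\Z^r$, and a \emph{semiabelian scheme} is an extension of an abelian scheme by a torus. Semiabelian schemes are divisible sheaves. Any homomorphism from a group scheme of finite type to a lattice is zero.

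Denote by $\M$ the category of complexes $[L\to G]$ in degrees $-1,0$, with $L$ a lattice and $G$ semiabelian, and by $\cP$ the full subcategory of sheaves of the form $L\times G$. The total complex gives a triangulated functor $\Tot\colon K^?(\M)\to K^?(\cP)$. Here and below $?$ is one of $b,+,-,\emptyset$. For a full additive subcategory $\cC$ of the category of sheaves, $D^?(\cC)$ is the quotient of $K^?(\cC)$ by the complexes that are acyclic as complexes of sheaves. We let $D^?(\M)$ be the quotient of $K^?(\M)$ by the complexes with acyclic total complex. By Lemma~\ref{lem.gen} and Proposition~\ref{pro.field} this agrees with the definition in \cite{BER}.

An object of an abelian category has \emph{finite exponent} if a positive integer kills it. A \emph{$\Q$-isomorphism} is a morphism whose kernel and cokernel have finite exponent. For such a morphism there is one in the opposite direction such that both compositions are multiplication by a positive integer. We write ${}_nX$ for the kernel of $n$ on $X$.

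In Sections 1--3 we assume that $S$ is connected and normal, with generic point $\eta$, and that
\begin{itemize}
\item[$(*)$] \emph{at every point $s$ of codimension $\geq2$ and residue characteristic $p>0$, the ring $\mathcal O_{S,s}$ is regular and $p\notin\mathfrak m_s^p$.}
\end{itemize}
The following facts will be used repeatedly.
\begin{itemize}
\item[(E1)] Lattices over $S$ are the same as lattices over $\eta$ with unramified Galois action (\cite{SGA3}, X, 5.16). Hence subgroups and torsion free quotients of $L_\eta$ extend to lattices over $S$. A homomorphism between the generic fibres of two semiabelian schemes extends uniquely over $S$ (\cite{FC}, I, 2.7).
\item[(E2)] Let $X'\to X$ be a finite homomorphism and $L\to X$ a homomorphism from a lattice. Since $L$ is normal, any homomorphism $L_\eta\to X'_\eta$ lifting it extends uniquely to a lifting $L\to X'$.
\item[(E3)] If $T$ is flat over $S$, then $T_\eta$ is schematically dense in $T$. Thus a $T$-point of a scheme lies in a given closed subscheme as soon as its restriction to $T_\eta$ does. In particular, a homomorphism of separated group schemes whose kernel over $\eta$ is trivial is a monomorphism of sheaves.
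\end{itemize}

We start with three lemmas on semiabelian schemes. For related results on good reduction see \cite{RUI}, \S2.

\begin{lemma}\label{lem.flat}
Let $g\colon G\to G'$ be a homomorphism of semiabelian schemes. If $g_\eta$ is surjective, then $g$ is faithfully flat. If $g_\eta$ has finite kernel, then $g$ is finite.
\end{lemma}
\begin{proof}
The induced maps $T\to T'$ and $A\to A'$ on toric and abelian parts are generically surjective (respectively, have finite generic kernel). For $T\to T'$ the assertions can be read on character lattices. By Poincar\'e reducibility and (E1), $A\to A'$ has a right (respectively, left) inverse up to multiplication by a positive integer, so it is surjective (respectively, finite). In the first case $g$ is surjective, hence flat, on every fibre, and it is flat by the fibrewise criterion. In the second case $g$ is the composition of $G\to G'\times_{A'}A$, which locally on $A$ is a base change of $T\to T'$, with a base change of $A\to A'$.
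\end{proof}

\begin{lemma}\label{lem.good}
Let $G$ be a semiabelian scheme. Every quotient and every semiabelian subvariety of $G_\eta$ extends to a semiabelian scheme over $S$.
\end{lemma}
\begin{proof}
Consider first a quotient $B$ of $A_\eta$, where $A$ is an abelian scheme. By (E1) there is a largest open $U\subset S$ over which $B$ extends. Suppose that $s$ is a generic point of $S\smallsetminus U$ and put $R=\mathcal O_{S,s}$. To reach a contradiction it suffices to extend $B$ over $R$.

If $\dim R=1$, we use the N\'eron--Ogg--Shafarevich criterion (\cite{BLR}, 7.4/5). If $\dim R\geq2$ and the residue characteristic is $p>0$, we use $(*)$ and \cite{VZ}, Corollary~4: if $R$ is regular local of dimension $\geq 2$ and mixed characteristic, with $p\notin\mathfrak m^p$, then every abelian scheme over the punctured spectrum extends over $R$.

There remains the case of a $\Q$-algebra $R$. Choose an endomorphism $f$ of $A$ with $f^2=nf$, $n>0$, such that the identity component of $\ker(f_\eta)$ is isogenous to $B$. The scheme-theoretic kernel $C$ of $f$ is smooth over $R$. Indeed, let $T_0\subset T$ be a square-zero thickening of affine $R$-schemes and let $x\in A(T)$ lift a point of $C(T_0)$. Then $f(x)$ lies in the $\Q$-vector space $\ker(A(T)\to A(T_0))$, and $x-f(x)/n$ is a lifting in $C(T)$. As $C$ is also proper, $C^0$ is an abelian scheme over $R$. Its quotient by a suitable finite \'etale subgroup extends $B$.

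Now let $G$ have abelian part $A$, and let $Y$ be the character lattice of its torus. By the Barsotti--Weil formula, $G$ is given by a homomorphism $c\colon Y\to A^\vee$. Let $G'_\eta$ be a quotient or a semiabelian subvariety of $G_\eta$, given by $c'\colon Y'_\eta\to A'^\vee_\eta$. In both cases $Y'_\eta$ extends by (E1). Moreover $A'_\eta$ is isomorphic to a quotient of $A_\eta$, so it extends too. It remains to extend $c'$. For a quotient, $Y'\subset Y$ and $c'$ lifts $c|_{Y'}$ along the finite map $A'^\vee\to A^\vee$, so (E2) applies. For a subvariety, $Y'$ is a quotient of $Y$ and $c'$ is induced by $Y\to A^\vee\to A'^\vee$, which is defined over $S$.
\end{proof}

\begin{lemma}\label{lem.closure}
Let $G$ be a semiabelian scheme and $N$ the schematic closure of a closed subgroup of $G_\eta$.
\begin{itemize}
\item[(i)] $N$ is a flat subgroup scheme and $G/N$ is a semiabelian scheme.
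\item[(ii)] $N_\eta$ has a largest semiabelian subvariety. Its extension $H$ over $S$ is a subsheaf of $N$, the sheaf $N/H$ has finite exponent, and every homomorphism from a semiabelian scheme to $N$ factors through $H$.
\item[(iii)] In a finite flat group scheme over $S$, the closure of a subgroup of the generic fibre is a flat subgroup scheme.
\end{itemize}
\end{lemma}
\begin{proof}
(i). Let $Q$ extend $G_\eta/N_\eta$. The map $G\to Q$ is faithfully flat. Its kernel is therefore flat and closed, with generic fibre $N_\eta$, and so it is $N$.

(ii). For $n$ sufficiently divisible, the image $H_\eta$ of $n\colon N_\eta\to N_\eta$ is a semiabelian variety and $N_\eta/H_\eta$ is finite; this can be checked over an algebraic closure. By (E1) and (E3), $H$ is a subsheaf of $N$. The complex $H\to G\to Q$ has middle cohomology $N/H$. It is an extension of the complex of abelian parts by the complex of toric parts. Over $\eta$ these two are short exact sequences up to isogeny, and they split up to isogeny. Hence multiplication by some $m>0$ is homotopic to zero on both, and the homotopies extend over $S$ by (E1). Thus $m^2$ kills $N/H$. The last assertion follows by divisibility.

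(iii). By a theorem of Raynaud (\cite{BBM}, 3.1.1), a finite flat group scheme is Zariski locally a closed subgroup of an abelian scheme. Now apply (i) over open subsets of $S$.
\end{proof}

In particular, by (E3), the kernel as sheaves of a homomorphism $g\colon G\to G'$ of semiabelian schemes is the closure $N$ of $\ker(g_\eta)$. Its image is the semiabelian scheme $G/N$. The map $G/N\to G'$ is finite, but it need not be a closed immersion.

\begin{defn}
Denote by $\cZ$ the full subcategory of those sheaves $Z$ that fit into an exact sequence
\begin{equation}\label{eq.Z}
0\to Z\to L\times G\xrightarrow{(v,q)}Q\to0
\end{equation}
with $L$ a lattice and $q\colon G\to Q$ a faithfully flat homomorphism of semiabelian schemes.
\end{defn}

Such a $Z$ is a flat closed subgroup scheme of $L\times G$, and it is an extension of $L$ by $N=\ker(q)$. The category $\cZ$ is additive and contains $\cP$.

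\begin{lemma}\label{lem.Z}
Let $Z\subset P=L\times G$ be as in \eqref{eq.Z}.
\begin{itemize}
\item[(i)] For any $\varphi\colon Z\to P'$ with $P'$ in $\cP$, the push-out $P\amalg_ZP'$ is in $\cP$.
\item[(ii)] The kernel of a morphism in $\cZ$ is in $\cZ$.
\item[(iii)] The kernel of a morphism from $Z$ to a finite flat group scheme is in $\cZ$.
\end{itemize}
\end{lemma}
\begin{proof}
(i). Write $P'=L'\times G'$. The component $Z\to L'$ kills $N$. It thus factors through $L$ and extends to $P$, so we may replace it by $0$ without changing the isomorphism class of the push-out. The latter is then $L'\times(P\amalg_ZG')$. The natural map $G\amalg_NG'\to P\amalg_ZG'$ is a morphism of extensions of $Q$ by $G'$, hence an isomorphism. Finally $G\amalg_NG'=(G\times G')/N$ is semiabelian by Lemma~\ref{lem.closure}~(i).

(ii). We may assume that the target is an object $P'$ of $\cP$. Since $Z\to P'$ and $P\to P\amalg_ZP'$ have the same kernel, (i) reduces us to a morphism $L\times G\to L'\times G'$. Replacing $L$ by the kernel of $L\to L'$, we may assume that it is $(u,g)\colon L\times G\to G'$. Let $Q'$ be the image of $g$ and let $L_0\subset L$ be the lattice with generic fibre $u_\eta^{-1}(Q'_\eta)$. By (E2), $u|_{L_0}$ factors through $Q'$. By (E3) the kernel of $(u,g)$ is contained in $L_0\times G$. Hence it is the kernel of $L_0\times G\to Q'$.

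(iii). Let $X$ be the kernel and let $X_\eta\subset Z_\eta$ be the kernel over $\eta$. Let $N'$ be the closure of $X_\eta\cap G_\eta$, put $Q'=G/N'$, and let $L_0\subset L$ be the lattice whose generic fibre is the image of $X_\eta$. Then $X_\eta$ is the kernel of a homomorphism $(v',q')\colon(L_0\times G)_\eta\to Q'_\eta$, where $q'$ is the projection and $v'$ lifts $v|_{L_0}$. Since $N_\eta/N'_\eta$ is finite, so is the map $Q'\to Q$, and $v'$ extends over $S$ by (E2). By (E3), $X$ is the kernel of $L_0\times G\to Q'$.
\end{proof}

We recall \cite{KS}, 10.2.7. Let $\mathcal I$ and $\mathcal N$ be triangulated subcategories of $\mathcal K$. Suppose that every object of $\mathcal K$ has a morphism to an object of $\mathcal I$ with cone in $\mathcal N$, or that every object receives such a morphism. Then $\mathcal I/(\mathcal I\cap\mathcal N)\to\mathcal K/\mathcal N$ is an equivalence.

\begin{propose}\label{pro.tot}
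The functors $D^?(\M)\xrightarrow{\Tot}D^?(\cP)\to D^?(\cZ)$ are equivalences.
\end{propose}
\begin{proof}
We begin with the second functor. Given a complex $Z^\bullet$ in $\cZ$, choose embeddings $\iota\colon Z^n\to P_n$ as in \eqref{eq.Z}. Let $I^n=P_n\oplus P_{n+1}$, with differential $(x,y)\mapsto(y,0)$. Then $(\iota,\iota d)\colon Z^\bullet\to I^\bullet$ is an injective map of complexes. Its cokernel $J^\bullet$ has terms in $\cP$ by Lemma~\ref{lem.Z}~(i). We get a quasi-isomorphism $Z^\bullet\to\Cone(I^\bullet\to J^\bullet)[-1]$, and \cite{KS}, 10.2.7, applies.

A complex $M$ in $\M$ is a map of complexes $u\colon L^\bullet\to G^\bullet$, and $\Tot M$ is its cone:
\[(\Tot M)^n=L^{n+1}\oplus G^n,\qquad d(l,x)=(-dl,\ ul+dx).\]
There are no non-zero maps from semiabelian schemes to lattices. Hence every complex in $\cP$ is of this form, and every map of complexes $\varphi\colon\Tot M\to\Tot M'$ can be written as $\varphi(l,x)=(fl,\,hl+gx)$. Here $f,g$ are maps of complexes and $gu-u'f=dh+hd$.

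Let $C^n=G'^{n-1}\oplus G'^n$, with differential $(y,z)\mapsto(z,0)$. This complex is contractible, and $\pi(y,z)=dy+z$ is a map of complexes $C^\bullet\to G'^\bullet$. Put $\kappa=(0,h)\colon L^{n+1}\to C^n$ and $w=-(d\kappa+\kappa d)$. Then $\pi\kappa=h$ and $\pi w=u'f-gu$. Define $\tilde M=[(u,w)\colon L^\bullet\to G^\bullet\oplus C^\bullet]$. We have maps of complexes of $1$--motives
\[s=(\id,{\rm pr}_1)\colon\tilde M\to M,\qquad a=(f,(g,\pi))\colon\tilde M\to M'.\]
The map $\Tot s$ is a termwise split epimorphism with kernel $C^\bullet$, hence a homotopy equivalence. The formula $t(l,x)=(l,x,\kappa l)$ defines a map of complexes with $(\Tot s)t=\id$ and $(\Tot a)t=\varphi$. Thus $\varphi=(\Tot a)(\Tot s)^{-1}$ in $K^?(\cP)$.

It follows that $K^?(\M)/\ker(\Tot)\to K^?(\cP)$ is full and essentially surjective, and it reflects isomorphisms. It is then faithful, by an argument of Rickard (\cite{RIC}). Namely, if $\alpha\colon X\to Y$ is sent to $0$, then $Y\to\Cone(\alpha)$ is sent to a split monomorphism. It is therefore itself a split monomorphism, and $\alpha=0$. Dividing both sides by the acyclic complexes gives the result.
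\end{proof}

\section{$1$--motivic sheaves over a base}

In this section we construct a heart $\cH$ in $D^b(\M)$ and we determine when it is the category of $1$--motivic sheaves.

\begin{defn}\label{def.shv}
The category $\Shv_1$ of \emph{$1$--motivic sheaves} is the smallest strictly full subcategory of the category of sheaves that contains $\cP$ and is closed under finite direct sums, kernels and cokernels.
\end{defn}

This is an abelian category containing $\cZ$. Over a perfect field it is the category $\Shv_1^{\rm fppf}$ of \cite{BER} (cf.~\ref{pro.field}). We call a subcategory of an abelian category \emph{generating} if every object is a quotient of one of its objects. The next lemma is standard (cf.~\cite{KS}, \S13.2).

\begin{lemma}\label{lem.res}
Let $\cC$ be a full additive generating subcategory of an abelian category $\mathcal A$, closed under kernels. Then the quotient of $K^?(\cC)$ by the complexes that are acyclic in $\mathcal A$ is equivalent to $D^?(\mathcal A)$.
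\end{lemma}
\begin{proof}
Let $X$ be a complex in $\mathcal A$. Epimorphisms $C_n\to X^n$ with $C_n$ in $\cC$ exhibit $X$ as a quotient of a complex $Y_0$ with terms $C_n\oplus C_{n-1}$. Repeating this with the kernel, we find an exact sequence $0\to Y_2\to Y_1\to Y_0\to X\to0$ in which $Y_0$ and $Y_1$, and hence $Y_2$, have terms in $\cC$. The total complex of the $Y_i$ maps quasi-isomorphically to $X$, and \cite{KS}, 10.2.7, applies.
\end{proof}

\begin{propose}\label{pro.heart}
The complexes whose cohomology sheaves vanish in positive, respectively negative, degrees define a $t$-structure on $D^b(\cZ)$. Let $\cH$ be its heart.
\begin{itemize}
\item[(i)] The functor $r={\rm H}^0\colon\cH\to\Shv_1$ is exact and faithful.
\item[(ii)] $\cZ$ is a full generating subcategory of $\cH$, closed under kernels.
\item[(iii)] $\Tot$ induces an equivalence $D^?(\M)\to D^?(\cH)$.
\end{itemize}
\end{propose}
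\begin{proof}
By Lemma~\ref{lem.Z}~(ii), the truncation $\tau_{\leq0}X=(\cdots\to X^{-1}\to\ker d^0)$ of a complex in $\cZ$ is again a complex in $\cZ$. The cone of $\tau_{\leq 0}X\to X$ has cohomology in degrees $\geq1$. Next let $X$ have cohomology in degrees $\leq0$ and $Y$ in degrees $\geq1$. In a fraction $X\leftarrow X'\to Y$ we may replace $X'$ by $\tau_{\leq0}X'$. The second arrow then factors through the acyclic complex $\tau_{\leq0}Y$, so $\Hom(X,Y)=0$. Thus we have a $t$-structure.

The functor $r$ is exact by the long exact cohomology sequence. It kills no non-zero object, so it is faithful and it reflects exactness. Its composition with $\cZ\to\cH$ is the inclusion of $\cZ$ into sheaves. Hence $\cZ\to\cH$ is fully faithful and preserves kernels. An object $X$ of $\cH$ is a quotient of $\ker d^0$. This proves (i) and (ii), and (iii) follows from Lemma~\ref{lem.res} and Proposition~\ref{pro.tot}.
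\end{proof}

Denote by $\cH_0$ the full subcategory of objects of $\cH$ having a finite filtration whose graded pieces are lattices or have finite exponent. A subobject of a lattice is the image of a map from some $Z$ as in \eqref{eq.Z}. This map factors through $L$, so the subobject is a sublattice. It follows that $\cH_0$ is closed under subobjects, quotients and extensions.

\begin{lemma}\label{lem.weights}
\begin{itemize}
\item[(i)] For every $\cF$ in $\cH$ there is a morphism $b\colon G\to\cF$ with $G$ semiabelian and $\ker(b)$, $\coker(b)$ in $\cH_0$.
\item[(ii)] Let $G$ be semiabelian and $E$ in $\cH_0$. The groups $\Hom_{D^b(\cH)}(G,E[i])$ are torsion. They vanish for $i=0$, and also for $i=1$ if $E$ is a lattice.
\end{itemize}
\end{lemma}
\begin{proof}
The cohomology objects of a complex of lattices lie in $\cH_0$ and are $\Q$-isomorphic to lattices. Those of a complex $G^\bullet$ of semiabelian schemes are $\Q$-isomorphic to semiabelian schemes. Indeed, let $H\subset N=\ker(d^i)$ be as in Lemma~\ref{lem.closure}. The image $G'$ of $d^{i-1}$ is a subsheaf of $H$. If $N'$ is the closure of $G'_\eta$ in $H$, the maps $H/N'\leftarrow H/G'\to N/G'$ are $\Q$-isomorphisms by the same lemma.

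(i). By Proposition~\ref{pro.heart}~(iii), $\cF\cong\Tot[L^\bullet\to G^\bullet]$ in $D^b(\cH)$ for some bounded complex of $1$--motives. This gives an exact sequence
\[{\rm H}^0(L^\bullet)\to{\rm H}^0(G^\bullet)\to\cF\to{\rm H}^1(L^\bullet).\]
Compose the middle arrow with a $\Q$-isomorphism $G\to{\rm H}^0(G^\bullet)$.

(ii). For the first assertion we may assume that $E$ is a lattice. Observe that if $\Tot[L^\bullet\to G^\bullet]$ is acyclic, then ${\rm H}^j(L^\bullet)\cong{\rm H}^j(G^\bullet)$ is $\Q$-isomorphic both to a lattice and to a semiabelian scheme, and so has finite exponent. Now a morphism $G\to E[i]$ is given by a fraction
\[[0\to G]\xleftarrow{\ s\ }[L^\bullet\to G^\bullet]\xrightarrow{\ a\ }[E\to0][i-1]\]
in $K^b(\M)$. The observation, applied to the cone of $s$, shows that the cohomology of $L^\bullet$ has finite exponent. So a positive integer kills the identity of $L^\bullet$ in $D^b(\cH)$. As $a$ factors through $[L^\bullet\to0]$, the morphism is torsion.

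For any $E$ in $\cH_0$ the group $\Hom(G,E)$ is torsion free, because $G$ is divisible. Hence it is zero. If $E$ is a lattice, the vanishing of $\Hom(G,E/nE)$ shows that $\Hom(G,E[1])$ is torsion free as well.
\end{proof}

We now study the fullness of $r$. Call an object $F$ of $\cH$ \emph{finite flat} if $rF$ is a finite flat group scheme.

\begin{lemma}\label{lem.tors}
Every object $\cF$ of $\cH$ of finite exponent fits into an exact sequence $0\to F_1\to F_0\to\cF\to0$ in $\cH$ with $F_0,F_1$ finite flat.
\end{lemma}
\begin{proof}
The object $\cF$ is a quotient of $Z/nZ$, for some $n>0$ and some $Z$ as in \eqref{eq.Z}. Consider the following objects of $\cZ$:
\[W=\ker\bigl((v,n)\colon L\times Q\to Q\bigr),\qquad Z'=\ker\bigl((v,nq)\colon L\times G\to Q\bigr).\]
Let $F_0$ be the cokernel of $L\to W$, $l\mapsto(nl,-vl)$. It is an extension of $L/nL$ by ${}_nQ$, hence finite flat. We have epimorphisms $Z'\to W$, $(l,x)\mapsto(l,qx)$, and $Z'\to Z$, $(l,x)\mapsto(l,nx)$. A section of the kernel of $Z'\to F_0$ is locally of the form $(nl,x)$ with $(l,x)$ in $Z$, so its image lies in $nZ$. Thus $Z/nZ$, and with it $\cF$, is a quotient of $F_0$.

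For the same reason $F_1=\ker(F_0\to\cF)$ is the image of a map $F'\to F_0$ with $F'$ finite flat. By (E3) and Lemma~\ref{lem.closure}~(iii), the kernel of $rF'\to rF_0$ is a closed flat subgroup scheme. Hence $F_1$ is finite flat.
\end{proof}

Say that a morphism of sheaves $\varphi\colon r\cF\to r\cF'$ is \emph{algebraic} if it comes from $\cH$. Since $r$ is exact and faithful, we have:
\begin{itemize}
\item[$(\dagger)$] \emph{if $\pi$ is an epimorphism and $\iota$ a monomorphism in $\cH$, and $\iota\varphi\pi$ is algebraic, then $\varphi$ is algebraic.}
\end{itemize}

\begin{lemma}\label{lem.alg}
Let $Z$ be in $\cZ$, let $\cF$ be in $\cH$, and let $\varphi\colon Z\to r\cF$ be a morphism of sheaves.
\begin{itemize}
\item[(i)] If $\cF$ is finite flat, then $\varphi$ is algebraic.
\item[(ii)] In general, $n\varphi$ is algebraic for some $n>0$.
\end{itemize}
\end{lemma}
\begin{proof}
(i). Choose an epimorphism $Z_0\to\cF$ with $Z_0$ in $\cZ$. The fibre product of sheaves $Z\times_{r\cF}Z_0$ is in $\cZ$ by Lemma~\ref{lem.Z}~(iii), so its two projections are algebraic. The first is an epimorphism, and $(\dagger)$ applies.

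(ii). We first check that, for a lattice $\Lambda$, the group $\Ext^1(Z,\Lambda)$ of extensions of sheaves is torsion. By Lemma~\ref{lem.closure}, $Z$ has a filtration whose graded pieces are a semiabelian scheme $H$, a sheaf of finite exponent and a lattice. Extensions of lattices are torsion by (E1) and Maschke's theorem. Since $H$ is normal and noetherian, ${\rm H}^1(H,\Lambda)$ is torsion: such a group vanishes for constant lattices (\cite{SGA7}, VIII, 5.1), and $\Lambda$ becomes constant on a finite \'etale cover. Moreover an extension of $H$ by $\Lambda$ that is trivial as a torsor splits. Indeed the cocycle $H\times_SH\to\Lambda$ of a section preserving the origin vanishes by connectedness. This proves the claim.

By Proposition~\ref{pro.heart}~(iii), $\cF$ is a cohomology object of a complex in $\cP$. It is thus a subobject of the cokernel of a map $L'\times G'\to L''\times G''$, and by $(\dagger)$ we may assume that it is this cokernel. Let $Q''$ be the quotient of $G''$ by the closure of the image of $G'_\eta$. By Lemma~\ref{lem.closure}, $\cF\to\coker(L'\to L''\times Q'')$ is a $\Q$-isomorphism, so we may assume that $G'=0$. Then $\cF=(L''\times G'')/D$, where $D$ is $\Q$-isomorphic to a lattice. By the claim a multiple of $\varphi$ lifts to a map $Z\to L''\times G''$. This is a morphism in $\cZ$, hence algebraic.
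\end{proof}

Let $(**)$ denote the following condition:
\begin{itemize}
\item[$(**)$] \emph{at every point $s$ of codimension $1$ and residue characteristic $p>0$ one has $p\notin\mathfrak m_s^{p-1}$.}
\end{itemize}

\begin{propose}\label{pro.full}
The functor $r\colon\cH\to\Shv_1$ is an equivalence if and only if every finite flat group scheme in $\Shv_1$ is a quotient of an object of $\cZ$. This is the case if $S$ is local or satisfies $(**)$.
\end{propose}
\begin{proof}
The condition is necessary by Proposition~\ref{pro.heart}~(ii). If $S$ is local, every finite flat group scheme is itself in $\cZ$, by \cite{BBM}, 3.1.1, and Lemma~\ref{lem.closure}~(i). So it remains to prove that $r$ is an equivalence when either the condition or $(**)$ holds.

It suffices to show that $r$ is full, since its essential image then contains $\cP$ and is closed under sums, kernels and cokernels. By $(\dagger)$ we need only consider maps $\varphi\colon Z\to r\cF$ with $Z$ in $\cZ$. Let $n\varphi$ be algebraic and let $\Gamma$ be the kernel of $(n\varphi,-n)\colon Z\oplus\cF\to\cF$ in $\cH$. The projection $\Gamma\to Z$ is an epimorphism, because it has the section $(\id,\varphi)$ as a map of sheaves. Choose an epimorphism $(\pi,\chi)\colon Z'\to\Gamma$ with $Z'$ in $\cZ$. Then $\varphi\pi-\chi$ takes values in ${}_n\cF$, and if it is algebraic so is $\varphi$. We may therefore assume that $n$ kills $\cF$. Write $\cF=F_0/F_1$ as in Lemma~\ref{lem.tors}.

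Suppose that $(**)$ holds. The closure $\bar F$ of $(rF_1)_\eta$ in $rF_0$ is finite flat, and $rF_1\to\bar F$ is an isomorphism over $\eta$. By Raynaud's theorem (\cite{RAY}, 3.3.6), passage to the generic fibre is fully faithful on finite flat group schemes over a discrete valuation ring of absolute ramification index $<p-1$. The same is true in residue characteristic $0$, where these groups are \'etale. So $rF_1\to\bar F$ is an isomorphism in codimension $1$. The determinant of the corresponding map of locally free algebras is then invertible everywhere, and $rF_1=\bar F$. Hence $\cF$ is finite flat and Lemma~\ref{lem.alg}~(i) applies.

Suppose instead that the condition in the statement holds. The map $\varphi$ factors through $Z/nZ$, which is a quotient of a finite flat object $F$. By $(\dagger)$ it suffices to treat the resulting map $rF\to r\cF$. The sheaf $rF\times_{r\cF}rF_0$ is in $\Shv_1$. It is an extension of $rF$ by $rF_1$, hence finite flat, and so it is a quotient of some $Z''$ in $\cZ$. The maps $Z''\to rF$ and $Z''\to rF_0$ are algebraic by Lemma~\ref{lem.alg}~(i), and the first is an epimorphism. We conclude by $(\dagger)$.
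\end{proof}

\begin{example}
Let $S=\Spec\Z_p[\zeta_p]$. The homomorphism $\Z/p\to\boldsymbol\mu_p$, $1\mapsto\zeta_p$, is a monomorphism of sheaves although it is zero on the closed fibre. Its cokernel is a non-zero $1$--motivic sheaf with trivial generic fibre. So $\Shv_1$ is in general not a subcategory of its analogue over $\eta$.
\end{example}

\section{$1$--motives with torsion and the equivalence of derived categories}

In this section we define $\tM$ over $S$, identify it with a tilt of $\cH$, and deduce the main theorem.

\begin{defn}\label{def.tM}
An \emph{effective $1$--motive with torsion} is a complex $[u\colon E\to G]$ in $\cH$, in degrees $-1,0$, with $E$ in $\cH_0$ and $G$ semiabelian. \emph{Effective morphisms} are maps of complexes. The category $\tM$ is obtained by inverting the effective morphisms that are quasi-isomorphisms (q.i.).
\end{defn}

Over a perfect field this is the category of \cite{BER}, 1.2 (cf.~\ref{pro.field}).

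Let $\cH^\star\subset\cH$ consist of the quotients of semiabelian schemes. By Lemma~\ref{lem.weights}, $(\cH^\star,\cH_0)$ is a torsion pair: there are no non-zero maps from $\cH^\star$ to $\cH_0$, and every object is an extension of one in $\cH_0$ by one in $\cH^\star$. Let $\cB\subset D^b(\cH)$ consist of the complexes with ${\rm H}^{-1}$ in $\cH_0$, with ${\rm H}^0$ in $\cH^\star$, and with no other cohomology. By \cite{HRS}, I.2.1, it is the heart of a bounded $t$-structure, whose cohomology functors we denote by ${}^t{\rm H}^i$. Effective $1$--motives with torsion are objects of $\cB$.

\begin{propose}\label{pro.tilt}
The functor $\tM\to\cB$ is an equivalence. In particular $\tM$ is abelian. It contains $\M$ as a full subcategory.
\end{propose}
\begin{proof}
All $\Hom$ groups are taken in $D^b(\cH)$. Let $X$ be in $\cB$ and choose $b\colon G\to{\rm H}^0(X)$ as in Lemma~\ref{lem.weights}~(i). It is an epimorphism, since its cokernel is in both $\cH^\star$ and $\cH_0$. The obstruction to lifting $b$ to $X$ lies in the torsion group $\Hom(G,{\rm H}^{-1}(X)[2])$. So, after replacing $b$ by a multiple, we get a lifting $G\to X$. Its cone is $E[1]$, where $E$ is an extension of $\ker(b)$ by ${\rm H}^{-1}(X)$. Hence $X\cong[E\to G]$ and the functor is essentially surjective.

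Let $M=[u\colon E\to G]$ and $M'=[u'\colon E'\to G']$. Since $\Hom(G,E')=0$, the triangles defined by $M$ and $M'$ give exact sequences
\begin{gather}
0\to\Hom(E,\ker u')\to\Hom(M,M')\to\Hom(G,M'),\label{eq.h1}\\
0\to\Hom(G,G')\to\Hom(G,M')\to\Hom(G,E'[1]).\label{eq.h2}
\end{gather}
The first map in \eqref{eq.h1} sends $f$ to the effective morphism $(f,0)$. These sequences show that an effective morphism which vanishes in $\cB$ is zero.

Let $\varphi\in\Hom(M,M')$ and suppose that its image in $\Hom(G,E'[1])$ is zero. Then $\varphi|_G$ comes from some $g\colon G\to G'$. As $gu$ becomes zero in $\Hom(E,M')$, we have $gu=u'f$ for some $f\colon E\to E'$. By \eqref{eq.h1}, $\varphi-(f,g)$ is effective, and so $\varphi$ is effective. By Lemma~\ref{lem.weights}~(ii) this applies to every $\varphi$ when $E'$ is a lattice. Thus $\M\to\cB$ is fully faithful.

In general the image of $\varphi$ in $\Hom(G,E'[1])$ is killed by some $n>0$. Pull-back along $n\colon G\to G$ gives a q.i.\ $\sigma\colon[E\times_{G,n}G\to G]\to M$, and $\varphi\sigma$ is effective by what we have just seen. So every morphism $M\to M'$ in $\cB$ is a fraction $\psi\sigma^{-1}$, and the functor is full.

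Finally, let $\psi'$ be effective and $\sigma'$ a q.i.\ with the same target, and write $\sigma'^{-1}\psi'=\psi\sigma^{-1}$ in $\cB$. Then $\psi'\sigma=\sigma'\psi$ holds in $\cB$, hence as effective morphisms. Consequently every morphism in $\tM$ is a fraction $\psi\sigma^{-1}$, and any two with the same source have a common denominator. Faithfulness now follows from faithfulness on effective morphisms.
\end{proof}

\begin{lemma}\label{lem.gen}
The subcategory $\M$ of $\tM$ is generating and closed under kernels. A complex in $\M$ is acyclic in $\tM$ if and only if its total complex is acyclic.
\end{lemma}
\begin{proof}
Kernels are built as in \cite{BER}, 1.4. Let $(f,g)\colon[L\to G]\to[L'\to G']$ be a morphism in $\M$ and let $H\subset\ker(g)$ be as in Lemma~\ref{lem.closure}~(ii). The fibre product $L_0=\ker(f)\times_GH$ is a subobject of $L$, hence a lattice. By the universal property of $H$, the $1$--motive $[L_0\to H]$ is a kernel of $(f,g)$ among effective $1$--motives with torsion. It remains a kernel in $\tM$, because morphisms there are fractions $\psi\sigma^{-1}$ and the localization is faithful.

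Let $M^\bullet$ be a complex in $\M$ and let $h^i$ be its cohomology objects in $\tM\cong\cB$. Suppose first that $M^\bullet$ is bounded. The stupid filtration of $M^\bullet$ induces a finite filtration of $\Tot M^\bullet$ with graded pieces $M^j[-j]$. The associated spectral sequence for ${}^t{\rm H}^*$ has a single row, namely $M^\bullet$. Hence ${}^t{\rm H}^i(\Tot M^\bullet)\cong h^i$. By Proposition~\ref{pro.heart}~(iii) every object of $\cB$ is isomorphic to such a $\Tot M^\bullet$, and thus to $h^0$. It is therefore a quotient of the Deligne $1$--motive $\ker(d^0)$.

Since objects of $\cB$ have cohomology only in degrees $-1$ and $0$, we also get exact sequences in $\cH$
\[0\to{\rm H}^0(h^i)\to{\rm H}^i(\Tot M^\bullet)\to{\rm H}^{-1}(h^{i+1})\to0.\]
Each of them involves only finitely many $M^j$, so they exist for unbounded complexes too. The last assertion follows.
\end{proof}

We can now state the main result.

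\begin{thm}\label{thm.main}
Let $S$ be a connected normal noetherian scheme satisfying $(*)$, and let $?\in\{b,+,-,\emptyset\}$.
\begin{itemize}
\item[(i)] The categories $\tM$ and $\cH$ are abelian. The inclusion of $\M$ and the total complex induce equivalences $D^?(\tM)\cong D^?(\M)\cong D^?(\cH)$.
\item[(ii)] The functor $\Tot\colon D^?(\M)\to D^?(\Shv_1)$ is an equivalence if and only if every finite flat group scheme in $\Shv_1$ is a quotient of an object of $\cZ$.
\item[(iii)] If $S$ is local or satisfies $(**)$, there are canonical equivalences of triangulated categories
\[D^?(\M)\cong D^?(\tM)\cong D^?(\Shv_1).\]
\end{itemize}
\end{thm}
\begin{proof}
Statement (i) follows from Propositions~\ref{pro.heart}, \ref{pro.tilt} and Lemmas~\ref{lem.res}, \ref{lem.gen}. A sheaf in the essential image of $\Tot$ is the ${\rm H}^0$ of a complex in $\cP$, hence a quotient of the object $\ker(d^0)$ of $\cZ$. This gives the necessity in (ii). The rest follows from (i) and Proposition~\ref{pro.full}.
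\end{proof}

\begin{remark}
Part (i) applies to all Dedekind schemes and all connected smooth $\Z$-schemes of finite type. Part (iii) applies to all fields and all discrete valuation rings, with no condition on the characteristic, the ramification or the residue field. It also applies to regular local rings of mixed characteristic with $p\notin\mathfrak m^p$, to connected normal noetherian $\Q$-schemes, and to connected smooth $\Z[1/2]$-schemes of finite type.
\end{remark}

\section{Further results}

In this section we compare our definitions with those of \cite{BER}, and we exhibit bases over which the comparison with sheaves fails.

\subsection*{The case of a field}

Let $S=\Spec(k)$, with $k$ any field. We identify $\cH$ with $\Shv_1$ by Proposition~\ref{pro.full}. Let $\cE$ be the category of $k$-group schemes $E$, locally of finite type and of dimension $0$, such that $E(\bar k)$ is finitely generated. These are the extensions of lattices by finite group schemes. The category $\cE$ is closed under extensions of sheaves, since torsors under its objects are representable (\cite{SP}, Tag 02W8). If $k$ is perfect, the connected--\'etale sequence splits and $\cE$ is the category $\mathcal{CE}$ of \cite{BER}.

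\begin{propose}\label{pro.field}
\begin{itemize}
\item[(i)] One has $\cH_0=\cE$.
\item[(ii)] An fppf sheaf $\cF$ is in $\Shv_1$ if and only if it receives a map $b$ from a semiabelian variety $G$ such that $\ker(b)$ and $\coker(b)$ are in $\cE$.
\item[(iii)] If $k$ is perfect, $\tM$ and $\Shv_1$ are the categories $\tM$ and $\Shv_1^{\rm fppf}$ of \cite{BER}.
\end{itemize}
\end{propose}
\begin{proof}
(i). Objects of finite exponent are finite group schemes by Lemma~\ref{lem.tors}, so $\cH_0\subset\cE$. Conversely, finite group schemes embed into abelian varieties and so belong to $\cZ$. Let $E$ be an extension of a lattice $\Lambda$ by a finite group scheme killed by $n$. Then $nE$ maps isomorphically onto $n\Lambda$. Hence $E/nE$ is finite and $E=\Lambda\times_{\Lambda/n\Lambda}E/nE$. Thus $E$ is in $\Shv_1$, and therefore in $\cH_0$.

(ii). Necessity follows from (i) and Lemma~\ref{lem.weights}. Conversely, put $E'=\ker(b)$, $E=\coker(b)$ and $\cF^\star=G/E'$. All three are in $\Shv_1$. In the exact sequence of groups of extensions of sheaves
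\[\Ext^1(E,G)\to\Ext^1(E,\cF^\star)\to\Ext^2(E,E')\]
the outer terms are torsion. Indeed, $E$ and $E'$ are $\Q$-isomorphic to lattices. For a lattice $\Lambda$ and a smooth group $Y$, the group $\Ext^i(\Lambda,Y)={\rm H}^i_{\rm fppf}(k,\Lambda^\vee\otimes Y)$ is a Galois cohomology group (\cite{GRO}, 11.7), hence torsion for $i>0$.

So the class of $\cF$ is killed by some $n>0$. As $\cF^\star$ is divisible, $\cF$ is the push-out of an extension $X$ of $E$ by ${}_n\cF^\star$. The latter is a finite group scheme, so $X$ is in $\cE$. Hence $\cF=\coker({}_n\cF^\star\to\cF^\star\oplus X)$ is in $\Shv_1$.

(iii). The condition in (ii) is the definition in \cite{BER}, 2.1. By (i) the two notions of effective $1$--motive with torsion agree. An effective morphism $(f,g)$ is a q.i.\ exactly when $\ker f\to\ker g$ and $\coker f\to\coker g$ are isomorphisms. This forces $g$ to be an isogeny and $f$ to be surjective. Thus we invert the same class as in \cite{BER}, 1.2.
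\end{proof}

\begin{cor}\label{cor.field}
Let $k$ be any field. The complexes $[E\to G]$ with $E$ in $\cE$ and $G$ semiabelian form, after inverting q.i., an abelian category $\tM$. The sheaves described in Proposition~\ref{pro.field}~(ii) form an abelian category $\Shv_1$. For $?\in\{b,+,-,\emptyset\}$ one has canonical equivalences
\[D^?(\M)\cong D^?(\tM)\cong D^?(\Shv_1).\]
\end{cor}

Where \cite{BER}, 3.6, applies, this is the equivalence constructed there. Indeed the latter is induced by $[u\colon L\to G]\mapsto\coker(u)$ on the $1$--motives with $u$ injective, and for those the map $[L\to G]\to\coker(u)$ is a quasi-isomorphism.

\begin{example}
Over an imperfect field, products of \'etale and connected groups do not suffice. For $a\in k\smallsetminus k^p$, the kernel of $\Z\times\G_m\to\G_m$, $(m,x)\mapsto a^{-m}x^p$, is a non-split extension of $\Z$ by $\boldsymbol\mu_p$.
\end{example}

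\subsection*{The hypotheses on the base}

The categories $\M$ and $\Shv_1$ and the functor $\Tot$ make sense over any noetherian scheme. The first result shows that $(*)$ cannot be omitted from Theorem~\ref{thm.main}~(iii), even for normal local rings.

\begin{propose}\label{pro.reg}
Let $S=\Spec(R)$, with $R$ a noetherian local $\mathbb F_p$-algebra. If $\Tot\colon D^b(\M)\to D^b(\Shv_1)$ is essentially surjective, then $R$ is regular. In particular, for $\dim R\leq1$ this functor is an equivalence if and only if $R$ is regular.
\end{propose}
\begin{proof}
Let $\mathfrak m=(a_1,\dots,a_r)$ be the maximal ideal and $k$ the residue field. The group $\boldsymbol\alpha_p$ is in $\Shv_1$, being the kernel of Frobenius on a supersingular elliptic curve over $\mathbb F_p$. Hence so is
\[\cF=\coker\bigl((a_1,\dots,a_r)\colon\boldsymbol\alpha_p^r\to\boldsymbol\alpha_p\bigr).\]
By hypothesis there is a bounded complex $P^\bullet$ in $\cP$ with ${\rm H}^0(P^\bullet)=\cF$ and no other cohomology. Put $C=\Lie(P^\bullet)$, a bounded complex of finite free $R$-modules. We will show that $k$ is a direct summand of $C$ in $D(R)$. Then $k$ has finite projective dimension, and $R$ is regular by Serre's theorem.

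The scheme $S[\epsilon]$, $\epsilon^2=0$, is flat over $S$. For a smooth group scheme $P$, fppf and \'etale cohomology agree (\cite{GRO}, 11.7). As $S$ is affine, the fibre of $R\Gamma(S[\epsilon],P)\to R\Gamma(S,P)$ is therefore $\Lie(P)$ in degree $0$. It follows that $C$ computes the fibre of $R\Gamma(S[\epsilon],\cF)\to R\Gamma(S,\cF)$. Thus
\[{\rm H}^i(C)=0\ \text{ for } i<0,\qquad{\rm H}^0(C)=\ker\bigl(\cF(S[\epsilon])\to\cF(S)\bigr),\]
where $a\in R$ acts through $\epsilon\mapsto a\epsilon$. Let $x\in C^0$ be a cycle representing the image of $\epsilon\in\boldsymbol\alpha_p(S[\epsilon])$. Its class is killed by $\mathfrak m$, so it defines a morphism $k\to{\rm H}^0(C)\to C$ in $D(R)$. It now suffices to prove that the class of $x$ in ${\rm H}^0(C\otimes k)$ is not zero, for then $C\to C\otimes k$, followed by a suitable linear map to $k$, is a retraction.

Let $Z^i$ be the scheme-theoretic kernel of $d^i\colon P^i\to P^{i+1}$. We claim that it is flat for $i\geq0$. Argue by descending induction and assume that $Z^{i+1}$ is flat. The map $P^i\to Z^{i+1}$ is an epimorphism of sheaves, so it has a section over an fppf covering. On every fibre it is then a torsor under a group scheme over a field, hence flat. So it is flat by the fibrewise criterion, and $Z^i$ is flat.

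Reduction modulo $\mathfrak m$ maps $\cF$ to the sheaf $T\mapsto\Gamma(T_k,\mathcal O)$. Since $Z^0$ is an object of our site, the composition with $Z^0\to\cF$ is given by a function $\chi$ on $Z^0_k$. Its pull-back to $P^{-1}_k$ is zero, whereas its value on the reduction $x_k\in Z^0(k[\epsilon])$ of $x$ is $\epsilon$. So $x_k$ is not a boundary in $C\otimes k$, as required. The last assertion follows from Theorem~\ref{thm.main}~(iii).
\end{proof}

The second result shows that the criterion in Theorem~\ref{thm.main}~(ii) does not follow from $(*)$.

\begin{propose}\label{pro.seven}
Let $S$ be the spectrum of the ring of integers of $\Q(\sqrt{-7})$. Then $\Tot\colon D^b(\M)\to D^b(\Shv_1)$ is not essentially surjective.
\end{propose}
\begin{proof}
There are two points $s_1,s_2$ above $2$. The monomorphism of sheaves $\Z/2\to\boldsymbol\mu_2$, $1\mapsto-1$, is an isomorphism away from them. For $\{i,j\}=\{1,2\}$, let $J_i$ be the finite flat group scheme obtained by gluing $\boldsymbol\mu_2$ over $S\smallsetminus\{s_j\}$ to $\Z/2$ over $S\smallsetminus\{s_i\}$. Checking on these two open sets, we see that
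\[\boldsymbol\mu_2/(\Z/2)=J_1/(\Z/2)\oplus J_2/(\Z/2).\]
Hence $J_1$ is the kernel of a map $\boldsymbol\mu_2\to\boldsymbol\mu_2/(\Z/2)$, and it belongs to $\Shv_1$.

Suppose that $J_1$ is a quotient of some $Z$ as in \eqref{eq.Z}. There is no non-zero abelian variety over $\Q(\zeta_7)$ with good reduction everywhere (\cite{SCH}), and $\Q(\sqrt{-7})\subset\Q(\zeta_7)$. So $G$ is a torus and $N=\ker(q)$ is of multiplicative type. The map $N\to J_1$ factors through the finite flat group $N/2N$, whose fibre at $s_2$ is connected. Since $J_1$ is \'etale near $s_2$, the map vanishes near $s_2$, and hence everywhere by (E3). Thus $J_1$ is a quotient of the \'etale group $L/2L$. This is impossible, because its fibre at $s_1$ is not reduced. As in the proof of Theorem~\ref{thm.main}, $J_1$ is then not in the essential image of $\Tot$.
\end{proof}

\begin{remark}
Proposition~\ref{pro.reg} suggests asking whether Theorem~\ref{thm.main}~(iii) holds for every regular local ring. We do not know the answer when $\dim R\geq2$ and $p\in\mathfrak m^p$. Our method does not extend to all such rings, because Lemma~\ref{lem.closure}~(iii) can fail. Over $k[[x,y]]$, with $k$ of characteristic $p$, the generic kernel of $(x,y)\colon\boldsymbol\alpha_p^2\to\boldsymbol\alpha_p$ has non-flat closure.
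\end{remark}

\end{document}
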